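\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Exact}{\textsc{Chain Scheduling with Exact Delays}}
\newcommand{\Min}{\textsc{Chain Scheduling with Minimum Delays}}
\newcommand{\Max}{\textsc{Chain Scheduling with Maximum Delays}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Close}{\mathrm{Close}}
\newcommand{\Body}{\mathrm{Check}}

\title{Scheduling Chains of Jobs with Delays:\\ XNLP-Completeness and the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scheduling of $n$ unit jobs on $m$ machines when the jobs form chains, every chain has a release date and a deadline, and consecutive jobs are separated by an exact, minimum or maximum delay. Bodlaender and van der Wegen proved that the problem with exact delays is $W[t]$-hard for all $t$ when parameterized by the thickness $\tau$, even on one machine.

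We show that this problem is XNLP-complete, and we determine its running time. On one machine, for every fixed $\tau\ge2$, it can be solved in time $\tO(n^{2\tau-2})$, however large the delays are. The exponent $2\tau-2$ is optimal for all $\tau\geq 2$ if and only if the Primal Pathwidth SETH holds.

With minimum or maximum delays, the problem is XNLP-complete already on one machine with the number of chains as parameter. For minimum delays, the optimal exponent is $\tau\pm O(1)$ under the same hypothesis. Unary and binary delays give the same complexity class in every case. This settles the open problems of Bodlaender and van der Wegen on binary delays and on maximum delays.
\end{abstract}

\section{Introduction}
A chain of unit jobs with delays models a process that needs a shared resource only at certain moments. Each chain has to be executed within its own time window. The \emph{thickness} $\tau$ of an instance is the largest number of windows with a common point. The main theorem of Bodlaender and van der Wegen~\cite{BW} states that \Exact, parameterized by $\tau$, is $W[t]$-hard for every $t$, even for one machine and unary delays. Their dynamic program for the problem has $(1+n^2(D+1))^\tau$ states per time step, where $D$ is the largest delay.

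This leaves open for which class the problem is complete, whether the dependence on $D$ is needed, and what the right exponent of $n$ is. We answer the first two questions for all variants of the problem. We answer the third for exact delays on one machine, and up to an additive constant for minimum delays.

\subsection{Related literature}
Precedence constraints with lower and upper bounds on the delay were studied by Wikum et al.~\cite{WLN}. The results of~\cite{BW} appear in Table~\ref{tab}. For binary delays, that paper proves membership in XP in one case: exact delays on one machine, parameterized by the number of chains. It asks about the other cases, and about maximum delays. Mallem et al.~\cite{MHM} consider a version in which every job has its own window.

The class XNLP is due to Elberfeld et al.~\cite{EST}, and was developed further by Bodlaender et al.~\cite{BGNS}. Bodlaender and Mallem~\cite{BM} proved XNLP-completeness of \textsc{Binary Shuffle Product}, and of several single machine problems with delays. In those problems, the precedence graph is not restricted to chains. Dvo\v{r}\'ak et al.~\cite{DNSKH} derived from \textsc{Binary Shuffle Product} the XNLP-hardness of scheduling chains of jobs with two processing times and individual windows.

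For running times, our point of reference is the Primal Pathwidth SETH (pw-SETH) of Lampis~\cite{Lampis}; see also Iwata and Yoshida~\cite{IY}. Let $\lambda\in[0,1]$ be the infimum of all $\mu>0$ such that \textsc{3-Sat} can be solved in time $2^{\mu\cdot\pw}|\varphi|^{O(1)}$, given a path decomposition of width $\pw$ of the primal graph of $\varphi$. The pw-SETH says that $\lambda=1$. It is not affected by the recently announced refutations of the ETH; see Lampis and Vasilakis~\cite{LV}. We state our bounds in terms of $\lambda$, so the theorems themselves assume no hypothesis.

\subsection{Our results}
\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
delays & parameter & in \cite{BW} (unary) & here (unary or binary)\\ \hline
exact & thickness & $W[t]$-hard for all $t$ & XNLP-complete\\
exact & chains & $W[1]$-complete / $W[2]$-complete & the same\\
minimum & thickness or chains & $W[1]$-hard / $W[2]$-hard & XNLP-complete\\
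maximum & thickness or chains & open & XNLP-complete\\ \hline
\end{tabular}
\caption{Where two entries are given, the first is for fixed $m\geq1$ and the second for variable $m$. Single entries hold in both cases.}\label{tab}
\end{table}

\begin{theorem}\label{thm:classes}
The classification in the last column of Table~\ref{tab} holds. In particular, all variants belong to XP, also when the delays are given in binary.
\end{theorem}

The \emph{exponent} of a class of instances is the infimum of all $e\ge1$ such that the class can be solved in time $O(n^e)$, where $n$ is the number of jobs. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $e(\tau)$ be the exponent of \Exact{} on one machine with thickness at most $\tau$. For every $\tau\ge2$, the problem can be solved in time $\tO(n^{2\tau-2})$, and
\[
\lambda\,(2\tau-2)\;\le\; e(\tau)\;\le\;2\tau-2 .
\]
Moreover, $e(\tau)/\tau\to2\lambda$ as $\tau\to\infty$. Hence $e(\tau)=2\tau-2$ for all $\tau\ge2$ if and only if the pw-SETH holds.
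\end{theorem}

For fixed $m\ge2$, we show that the exponent lies between $\lambda(2\tau-2m-2)$ and $2\tau-1$. For minimum delays, the exponent grows half as fast.

\begin{theorem}\label{thm:min}
On one machine, the exponent of \Min{} lies between $\lambda(\tau-4)$ and $\tau+2$ for thickness at most $\tau$, and between $\lambda(c-5)$ and $c+2$ for at most $c$ chains. Divided by the parameter, both exponents tend to $\lambda$.
\end{theorem}

Our proofs use several known ideas. As in~\cite{BW}, the starting time of a chain stores a value. To store $2\log n$ bits with $n$ jobs, we read this value on two scales, as is done in lower bounds for geometric distances under translation~\cite{BKN,BN}. With minimum delays, a chain acts as a nondecreasing counter in the sense of~\cite{BGNS}. Such counters are often kept from drifting by repeating the construction many times~\cite{BW,BM}. That would cost a constant factor in the exponent, so we use checksums instead.

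\subsection{Organization of this paper}
Section~\ref{sec:prelim} contains definitions and the starting point of our reductions. Section~\ref{sec:thick} proves the lower bounds for exact delays, and Section~\ref{sec:chains} those for minimum and maximum delays. The algorithms are in Section~\ref{sec:alg}, where we also complete the proofs of the three theorems above. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Intervals $[a,b]$ of times and values consist of integers, and $A+B=\{a+b\mid a\in A,\ b\in B\}$. \emph{Slot} $t$ is the time step from $t$ to $t+1$.

An instance has $m$ machines and $n$ jobs, divided into $c$ chains. Chain $C$ has $n_C$ jobs, a release date $r_C\geq0$ and a deadline $d_C$. Its jobs must be placed, in order, in distinct slots of its \emph{window} $[r_C,d_C-1]$. Each pair of consecutive jobs has a delay $l\ge0$. If they are placed in slots $t<t'$, then $t'-t-1$ must be equal to $l$ (exact delays), at least $l$ (minimum delays), or at most $l$ (maximum delays). We ask whether this can be done with at most $m$ jobs in every slot. The \emph{horizon} is the largest deadline. Our hardness results hold when all numbers are given in unary, and our membership results when all are given in binary.

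For exact and minimum delays, we use the following description. The \emph{pattern} $P_C=\{p_1<\dots<p_{n_C}\}$ is the set of slots that $C$ uses when it starts at $r_C$ and meets all delays with equality. Its \emph{slack} is $\sigma_C=d_C-1-p_{n_C}$, which we may assume to be nonnegative. If job $i$ is placed in slot $p_i+o_i$, then $o_i$ is its \emph{offset}. With minimum delays, the constraints of the chain are
\[
0\le o_1\le o_2\le\dots\le o_{n_C}\le\sigma_C .
\]
With exact delays, all jobs have a common offset $x_C\in[0,\sigma_C]$. We specify chains by a pattern and a slack, and discard chains whose pattern is empty.

Running times are for a random access machine. Arithmetic on the numbers in the input has unit cost; it is needed only in Lemma~\ref{lem:small}. The notation $\tO$ hides factors that are polylogarithmic in $n$ or depend only on $\tau$.

XNLP is the class of problems that a nondeterministic Turing machine can solve in time $f(\kappa)N^{O(1)}$ and simultaneously in space $f(\kappa)\log N$. Here $N$ is the input length, $\kappa$ the parameter and $f$ a computable function. Completeness refers to parameterized reductions that use space $f(\kappa)+O(\log N)$. An XNLP-hard problem is $W[t]$-hard for all $t$~\cite{BGNS}.

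\medskip
A \emph{program} $\Pi$ works on $w$ Boolean cells, which are initially $0$. It is a sequence of instructions of two kinds. A \emph{guess} overwrites a specified cell with an arbitrary bit. A \emph{test} is a nonempty clause over the cells. A run is \emph{accepting} if every test is true when it is reached. Let $|\Pi|$ be the total number of cells, instructions and literals. The next lemma is essentially the Cook--Levin construction of~\cite{IY}; see also~\cite{PW}.

\begin{lemma}\label{lem:prog}
\begin{enumerate}
\item[(a)] A 3-CNF formula with a path decomposition of width $\pw$ can be turned in polynomial time into an equivalent program with $\pw+1$ cells.
\item[(b)] A program with $w$ cells can be turned in polynomial time into an equivalent 3-CNF formula with a path decomposition of width at most $w+1$.
\item[(c)] Fix a nondeterministic Turing machine with read-only input and binary work tapes. Given an input of length $N$, a time bound $t$, and tape lengths with sum $s$, we can compute in space $O(\log(N+s+t))$ a program with $s+O(\log(N+s))$ cells that has an accepting run if and only if the machine accepts within these bounds.
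\end{enumerate}
\end{lemma}

\begin{proof}
(a) Go through the bags in order. When a variable first appears, guess its value in a cell that holds no other variable of the bag. Test each clause at a bag that contains its variables.

(b) Take a variable for each guess, and a variable, forced to $0$, for the initial value of each cell. The contents of the cells at the successive moments form bags of size $w$. Give every clause its own copies of a bag, and split long clauses in the usual way. This adds at most two variables to a bag.

(c) Use one cell per tape cell, and control cells for the state and the head positions. To simulate a step, guess its description: the old and new state and head positions, and the bits read and written. Test that it agrees with the control cells, the input and the transition table. Then, for each tape cell $z$, guess a scratch cell $y$ and test the following relation: if the head is on $z$, then $z$ is the bit read and $y$ is the bit written, and otherwise $y=z$. Guess $z$ anew and test $z=y$. Finally, copy the new state and positions to the control cells in the same way. Each relation involves $O(\log(N+s))$ cells, so it is a conjunction of polynomially many clauses. We let the machine idle after accepting, and test the state after $t$ steps.
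\end{proof}

A \emph{$(k,b)$-program} has $kb$ cells, where $b\ge2$ is even. They are grouped into $k$ \emph{registers}, each holding a number in $[0,2^b-1]$. A transformation from $(k,b)$-programs to equivalent scheduling instances has \emph{rate} $\alpha$ if
\begin{itemize}
\item the number of jobs, and the time needed to write the instance in binary, are at most $2^{\alpha b}|\Pi|^{O(1)}$;
\item the horizon is at most $2^b|\Pi|^{O(1)}$, and the instance can also be computed in space $O(b+\log|\Pi|)+f(k)$ for a computable $f$.
\end{itemize}

\begin{lemma}\label{lem:rate}
Suppose that a scheduling problem has a transformation of rate $\alpha$ that yields parameter at most $g(k)$, with $g$ computable. Then the problem is XNLP-hard, even in unary. For every $k\ge1$, the instances with parameter at most $g(k)$ have exponent at least $\lambda k/\alpha$.
\end{lemma}

\begin{proof}
For a problem in XNLP, apply Lemma~\ref{lem:prog}(c) and take $b=2\lceil\log N\rceil$. The number of registers is then bounded by a computable function of $\kappa$. Composing with the transformation gives the required reduction.

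Now fix $k$, and suppose that there is an $O(n^e)$ algorithm with $e\geq1$. Given a formula $\varphi$, apply Lemma~\ref{lem:prog}(a), and let $b$ be the least even integer with $kb\ge\pw+1$. The transformation and the algorithm decide $\varphi$ in time $2^{\alpha e\cdot\pw/k}|\varphi|^{O(1)}$. Thus $\alpha e/k\ge\lambda$.
\end{proof}

\section{Parameterization by thickness}\label{sec:thick}
In this section, delays are exact. We give transformations of rate $1/2$, in which each register is stored in the offset of one chain.

\subsection{Single machine}\label{sec:single}
Let $\Pi$ be a $(k,b)$-program, and put $S=2^b$. We first replace the guesses by another instruction. A \emph{shift by $\delta$} either leaves a register unchanged, or adds $\delta$ to it; the second option is allowed only if the result lies in $[0,S-1]$. A guess of bit $i$ of a register is equivalent to the sequence
\[
\text{shift by }-2^i;\qquad\text{test that bit $i$ is $0$};\qquad\text{shift by }2^i .
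\]
Indeed, subtracting $2^i$ flips bit $i$, so the first two instructions can only clear this bit and leave the other bits unchanged. The third then gives it either value. From now on, $\Pi$ consists of shifts and tests.

Let $q\ge1$ be the maximum length of a clause, and put $M=qS$. All slacks will be less than $M$. We divide time into \emph{segments} of $5M$ slots, and use these from left to right.

\paragraph{Forbidding differences.}
Let $C,C'$ be chains, and let $A,B\subseteq[-2M,2M]$. Take the next unused segment, and write it as $[z-2M,z+3M-1]$. Add $z-A$ to $P_C$, and add $z+B$ to $P_{C'}$. These jobs stay inside the segment for all offsets, and two of them meet if and only if
\[
x_C-x_{C'}\in A+B .
\]
We say that we \emph{forbid} this event. It costs $|A|+|B|$ jobs. We use two kinds of sets.
\begin{itemize}
\item An interval $[\beta,\beta+\ell-1]\subseteq[-M+1,M-1]$. With $a=\lceil\sqrt\ell\,\rceil$, it equals $A+B$, where $A=[\beta,\beta+a-1]$, and $B$ consists of $\ell-a$ and the multiples of $a$ in $[0,\ell-a]$. Both sets have size $O(\sqrt M)$.
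\item The set $F$ of all numbers in $[0,S-1]$ in which a given bit has a given value. It equals $F'+F''$, where $F'=\{y\bmod\sqrt S\mid y\in F\}$ and $F''=\{y-(y\bmod\sqrt S)\mid y\in F\}$. Both sets have size at most $\sqrt S$.
\end{itemize}

\paragraph{The chains.}
At each point of the construction, every register has a current \emph{register chain}. Offset $qy$ stands for the value $y$. The $k$ initial register chains have slack $0$. We process the instructions in order.
\begin{itemize}
\item Consider a shift by $\delta$ of a register with current chain $R$. Create a chain $R'$ with slack $q(S-1)$. Forbid $x_{R'}-x_R$ to lie in any of the at most three intervals that make up $[-M+1,M-1]\setminus\{0,q\delta\}$. Then $R'$ replaces $R$ as the current chain.
\item Consider a test with $h$ literals, numbered $0,\dots,h-1$. Create a \emph{selector chain} $H$ with slack $h-1$. For each $j$, let $R_j$ be the current chain of the register read by literal $j$, and let $F_j$ be the set of values of this register that make the literal false. Forbid
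\[
x_{R_j}-x_H\in(qF_j'-j)+qF_j''=qF_j-j .
\]
\end{itemize}

\begin{claim}
The instance has a feasible schedule if and only if $\Pi$ has an accepting run.
\end{claim}

\begin{proof}
Jobs from different segments never meet. So a choice of offsets is feasible exactly when it avoids all forbidden events.

Suppose that $x_R=qy$ with $y\in[0,S-1]$. The gadget of a shift leaves exactly the offsets $qy$ and $q(y+\delta)$ for $R'$, the latter only if $y+\delta\in[0,S-1]$. By induction, the choices of offsets for the register chains that satisfy all shift gadgets correspond exactly to the runs of $\Pi$.

Fix such a choice, and consider a test with $x_{R_j}=qy_j$. Both $x_H$ and $j$ lie in $[0,q-1]$. Reducing modulo $q$, we see that $qy_j-x_H\in qF_j-j$ holds if and only if $x_H=j$ and $y_j\in F_j$. Hence $H$ can take offset $j$ if and only if literal $j$ is true. So all selector chains can be scheduled if and only if the run is accepting.
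\end{proof}

\begin{claim}
The instance has thickness at most $k+1$, and the transformation has rate $1/2$.
\end{claim}

\begin{proof}
The window of a chain lies between the start of its first segment and the end of its last segment. So a segment of an instruction can only meet the windows of the $k$ chains that are current when the instruction begins, and of the one chain that it creates.

There are $O(|\Pi|)$ segments, each with $5M$ slots and $O(\sqrt M)$ jobs, and $M\le 2^b|\Pi|$. The patterns can be listed and sorted within the required time. Whether a slot belongs to a given pattern can be decided by scanning $\Pi$ with a constant number of counters, which gives the space bound.
\end{proof}

With Lemma~\ref{lem:rate} and $k=\tau-1$, we obtain:

\begin{theorem}\label{thm:exactlower}
\Exact{} on one machine, parameterized by the thickness, is XNLP-hard. For every $\tau\ge2$, we have $e(\tau)\ge\lambda(2\tau-2)$.
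\end{theorem}

\subsection{Constant number of parallel machines}
Fix $m\ge2$. Filling $m-1$ machines over the whole horizon would take too many jobs, so we fill them only where a collision can occur.

We take $q\ge2$, and implement a guess directly, without shifts. Let $R$ be the current chain of the register. Create its successor $R'$ with slack $q(S-1)$, and a selector chain $H$ with slack $0$. Forbid
\[
x_{R'}-x_H\in\Bigl([1,q-1]+q\,[0,\sqrt S-1]\Bigr)+q\sqrt S\,[0,\sqrt S-1].
\]
This says exactly that $x_{R'}$ is a multiple of $q$. Next, for each bit other than the guessed one, add two test gadgets which state that $R$ and $R'$ agree in this bit.

Now every segment contains jobs of one register chain and one selector chain. The selector has at most $\sqrt S$ jobs there, and slack less than $q$. So it can reach at most $q\sqrt S$ slots of the segment. Add $m-1$ chains with slack $0$ that occupy precisely these slots. A slot then holds more than $m$ jobs if and only if the register chain and the selector meet in it. The rate is still $1/2$, and the thickness is at most $(k+1)+1+(m-1)$.

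\begin{theorem}\label{thm:exactm}
For every fixed $m\ge2$, \Exact{} on $m$ machines, parameterized by the thickness, is XNLP-hard. Its exponent for thickness at most $\tau$ is at least $\lambda(2\tau-2m-2)$.
\end{theorem}

\section{Parameterization by the number of chains}\label{sec:chains}
For minimum delays, we first build an instance of small thickness, and then merge its chains. Maximum delays are treated afterwards.

\subsection{Minimum delays}
Let $\Pi$ be a $(k,b)$-program. Insert an empty instruction between any two consecutive instructions, and number the resulting instructions $1,\dots,L$. In this section, we put
\[
S=2^b,\qquad U=(k+1)S,\qquad q=k+3 .
\]
There is one machine. We group the slots into \emph{rounds} of $q$ slots, and the rounds into \emph{segments} of $2U+1$ rounds. In each segment, the rounds are numbered $-U,\dots,U$. To \emph{give a chain a set of rounds} means to add the first slots of these rounds to its pattern. Such a job with offset $o$ has \emph{value} $\lfloor o/q\rfloor$; it runs that many rounds after the round it was given. Values are nondecreasing along a chain.

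Let $W$ be an interval of rounds in a segment, and let $0\le\theta\le q|W|$. To \emph{bound the load of $W$ by $\theta$}, we add a \emph{filler chain} with $q|W|-\theta$ jobs and minimum delays $0$, whose window consists of the slots of $W$. It can be scheduled if and only if the other chains use at most $\theta$ of these slots. Rounds and fillers extend the simulation of several machines by one in~\cite{BW}.

\paragraph{The chains.}
Every register has an initial \emph{data chain} with slack $q-1$, so with value $0$. Every guess creates a data chain with slack $qS-1$, so with values in $[0,S-1]$, which afterwards is the current chain of its register.

Let $I_j$ consist of the $k$ data chains that are current before instruction $j$, together with the new chain if this instruction is a guess. Each data chain belongs to $I_j$ for an interval of indices $j$. Instruction $j$ has a list of clauses on the bits of the values of the chains in $I_j$. A test has its own clause. A guess has $2(b-1)$ clauses, which state that the old and the new chain agree in all bits other than the guessed one. An empty instruction has none. Accepting runs of $\Pi$ correspond to choices of one value per data chain that satisfy all these clauses.

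Instruction $j$ also has a \emph{checksum chain} $Z_j$ with slack $q(U+1)-1$, so with values in $[0,U]$. Put $A_j=I_j\cup\{Z_j\}$. We use three gadgets.
\begin{itemize}
\item $\Open_j$ is one segment. Give every chain of $A_j$ the rounds $[-U,-1]$. Bound the load of $[-U,-1]$ by $(|A_j|-1)U$.
\item $\Close_j$ is one segment. Give every chain of $A_j$ the rounds $[-U,-1]$. Bound the load of $[0,U]$ by $U$.
\item $\Body_j$ has one segment for each clause of instruction $j$. Suppose that the clause reads $h$ different chains. For each such chain $X$, let $F_X\subseteq[0,S-1]$ be the set of values that make all literals on $X$ false, and give $X$ the rounds $-F_X$. Bound the load of round $0$ by $h-1$.
\end{itemize}
The gadgets are placed in the order
\[
\Open_1,\ \Body_1,\ \Open_2,\ \Close_1,\ \Body_2,\ \Open_3,\ \Close_2,\ \dots,\ \Body_L,\ \Close_L .
\]
Every job stays inside its segment, whatever its offset.

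The \emph{span} of a chain is the interval of segments from its first job to its last. We divide the chains into $k+4$ \emph{classes}, such that chains in one class have disjoint spans. Classes $0,\dots,k$ are for the data chains: the initial ones get different classes, and a new one takes the class not used by the $k$ current ones. Classes $k+1$ and $k+2$ are for the chains $Z_j$ with $j$ odd and $j$ even. The last class holds the fillers, of which there is one per segment. The spans in a class are disjoint, since $\Close_j$ precedes $\Open_{j+2}$ and no two guesses are consecutive. In particular, the thickness is at most $k+4$.

\begin{claim}
If $\Pi$ has an accepting run, then there is a feasible schedule.
\end{claim}

\begin{proof}
Give each data chain its value in the run. Give $Z_j$ the value for which the values in $A_j$ sum to $U$; this value lies in $[0,U]$. If a data or checksum chain has value $y$ and class $i$, give all its jobs offset $qy+i$. Different classes use different residues modulo $q$, so these jobs do not meet.

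A chain with value $y$ contributes $U-y$ to the bounded load in $\Open_j$, and $y$ to that in $\Close_j$. So both bounds hold with equality. In the segment of a clause, $X$ has a job in round $0$ if and only if its value lies in $F_X$. Since the clause is true, this happens for at most $h-1$ chains. Hence all fillers can be scheduled.
\end{proof}

\begin{claim}
If there is a feasible schedule, then $\Pi$ has an accepting run.
\end{claim}

\begin{proof}
Fix $j$. For $X\in A_j$, let $y_X$ be the value of its last job in $\Open_j$, and $y'_X$ the value of its first job in $\Close_j$. Then $y_X\le y'_X$.

All jobs of $X$ in $\Open_j$ have value at most $y_X$, so at least $U-y_X$ of them run in rounds $[-U,-1]$. The load bound gives $\sum_X y_X\ge U$. All jobs of $X$ in $\Close_j$ have value at least $y'_X$, so at least $y'_X$ of them run in rounds $[0,U]$. This gives $\sum_X y'_X\le U$. It follows that $y_X=y'_X$ for all $X\in A_j$. Thus the value of $X$ is constant from its last job in $\Open_j$ to its first job in $\Close_j$.

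If $X\in I_j\cap I_{j+1}$, then its last job in $\Open_{j+1}$ lies both in this stretch and in the stretch for $j+1$. So every data chain has one value on all its stretches, and these contain all its jobs in the segments of clauses. In such a segment, one of the $h$ chains $X$ has no job in round $0$. Its value is not in $F_X$, so the clause is true.
\end{proof}

There are $O(b|\Pi|)$ segments and chains, and each segment has $O(k^2S)$ slots and jobs.

\subsection{Merging the chains}
We now replace each class by a single chain, and enforce the old windows with one extra chain. Let $c_0$ be the present number of chains. Put $\Delta=q(U+1)$, which exceeds every slack, and $\Gamma=c_0\Delta$.

For each chain $C$, insert an \emph{entry zone} of $\Gamma+1$ new slots just before its span, and an \emph{exit zone} of $\Gamma+1$ new slots just after it. At a common boundary, exit zones come before entry zones. The jobs move along with their segments, and the slacks are unchanged. Since no job can leave its segment, this gives an equivalent instance. From now on, $P_C$ denotes the pattern after these insertions.

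Let $C_0,C_1,\dots$ be the chains of a class, in order of time. We replace them by one chain with slack $\Gamma$. For each $i$, its pattern contains the first slot of the entry zone of $C_i$, the set $P_{C_i}-i\Delta$, and the first slot of the exit zone of $C_i$. As $i\Delta<\Gamma$, these slots occur in the stated order. The jobs that correspond to zones are called \emph{guards}.

Finally, we add a \emph{clock chain} with slack $0$. It occupies all slots of every zone except one. Numbering the slots of a zone $0,\dots,\Gamma$, the free slot is $i\Delta$ in the entry zone of $C_i$, and $i\Delta+\sigma_{C_i}$ in its exit zone.

\begin{claim}
The merged instance is equivalent to the previous one.
\end{claim}

\begin{proof}
A guard cannot leave its zone. So in a feasible schedule of the merged instance, the two guards of $C_i$ have offsets $i\Delta$ and $i\Delta+\sigma_{C_i}$. The jobs between them have offsets $i\Delta+o$, where $o$ is nondecreasing and lies in $[0,\sigma_{C_i}]$. They use the same slots as the jobs of $C_i$ with offsets $o$. This gives a feasible schedule of the previous instance.

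Conversely, given such a schedule, add $i\Delta$ to the offsets of $C_i$, and put the guards in the free slots. The resulting offsets are nondecreasing and at most $\Gamma$, since $i\Delta+\sigma_{C_i}<(i+1)\Delta\le\Gamma$. The zones contain only guards and clock jobs, so no two jobs meet.
\end{proof}

The merged instance has $k+5$ chains, and we added $O(c_0^2\Delta)$ slots and jobs. Before and after merging, the number of jobs and the horizon are at most $2^b|\Pi|^{O(1)}$, and the patterns can be listed in time of this order. They can also be computed with a constant number of counters and a table of the classes of the current chains. So both transformations have rate $1$.

For $m$ machines and horizon $T$, we add, as in~\cite{BW}, $m-1$ chains with $T$ jobs, delays $0$ and window $[0,T-1]$. Lemma~\ref{lem:rate} now gives:

\begin{theorem}\label{thm:minlower}
For every fixed $m\ge1$, \Min{} on $m$ machines, parameterized by the number of chains, is XNLP-hard. On one machine, the exponent is at least $\lambda(\tau-4)$ for thickness at most $\tau$, and at least $\lambda(c-5)$ for at most $c$ chains.
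\end{theorem}

\subsection{Maximum delays}
In \textsc{Binary Shuffle Product}, we are given $k$ source words and a target word $a_1\cdots a_\ell$ over $\{0,1\}$. We ask whether the target can be obtained by interleaving the source words, keeping the order within each. Bodlaender and Mallem~\cite{BM} proved that this is XNLP-complete with parameter $k$. Following Dvo\v{r}\'ak et al.~\cite{DNSKH}, we encode the letters by two block lengths and the target by gaps between guards. Here the guards have no windows of their own, so we fix their positions by leaving no idle time.

\begin{theorem}\label{thm:maxlower}
For every fixed $m\ge1$, \Max{} on $m$ machines, parameterized by the number of chains, is XNLP-hard.
\end{theorem}

\begin{proof}
We may assume that $\ell\geq1$, and that each letter occurs as often in the target as in all source words together. Put $T=1+\sum_{i=1}^{\ell}(3+a_i)$. For each source word, take a chain with window $[1,T-2]$ that has a \emph{block} of $2+a$ jobs for each letter $a$. The maximum delay is $0$ within a block and $T$ between blocks. Also take a chain of $\ell+1$ guards with window $[0,T-1]$ and maximum delays $2+a_1,\dots,2+a_\ell$. In total, there are $T$ jobs.

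In a feasible schedule on one machine, every slot is used. Slots $0$ and $T-1$ can only hold guards, so all delays between guards are met with equality. The $i$th gap between guards then has length $2+a_i\le3$, and it is filled by whole blocks. As blocks have length at least $2$, it contains exactly one block, which stands for the letter $a_i$. The order of the blocks is thus an interleaving that spells the target. Conversely, such an interleaving tells us which block to put in which gap. Further machines are filled as before.
\end{proof}

\section{XP algorithms}\label{sec:alg}
We first remove large numbers from the input. We then prove membership in XNLP, and finally give the faster algorithm for exact delays.

\subsection{Delays in binary}
\begin{lemma}\label{lem:small}
For each of the three types of delay, we can compute in logarithmic space an equivalent instance with the same numbers of jobs, chains and machines, with no larger thickness, and with horizon and delays at most $n^3$. For exact delays, it satisfies $\sigma_C<n_Cn$ for all $C$. For minimum delays, it satisfies $\sigma_C<n$ for all $C$, and its horizon is at most $n^2$. In these two cases, it can also be computed in time $O(n\log n)$.
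\end{lemma}

\begin{proof}
Suppose that the instance is feasible, and take a schedule that minimizes the sum of the slots of all jobs. We show that the deadlines can be lowered.

\emph{Exact delays.} With the other chains fixed, at most $n_C(n-n_C)$ offsets of $C$ put a job of $C$ in a slot used by another chain. So $x_C\le n_C(n-n_C)$, and we cap $\sigma_C$ at this number.

\emph{Minimum delays.} Put $o_0=0$. Each slot $p_i+o$ with $o_{i-1}\le o<o_i$ is filled by jobs of other chains, as otherwise job $i$ could move there. These are $o_{n_C}$ different slots. So $o_{n_C}\le n-1$, and we cap $\sigma_C$ at $n-1$.

\emph{Maximum delays.} Suppose that a job of $C$ runs in slot $r_C+n^2$ or later. Divide $[r_C,r_C+n^2-1]$ into $n$ intervals of $n$ slots. One of them, say $[t,t+n-1]$, is empty. Consider all jobs that run after it and belong to chains released by time $t$. Let $t_0<t_1<\cdots$ be their slots, and move those in slot $t_i$ to slot $t+i$. This respects the windows, the order in the chains and the number of machines, and no gap between consecutive jobs grows. It contradicts minimality. So we cap $d_C$ at $r_C+n^2$, and all delays at $n^2$.

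Now call a slot \emph{relevant} if it lies in some set $P_C+[0,\sigma_C]$ (for exact and minimum delays) or in some window (for maximum delays). There are at most $n^3$ relevant slots, and at most $n^2$ for minimum delays. Delete the other slots, and renumber the relevant ones consecutively from $0$. For exact and minimum delays, we renumber the patterns and keep the slacks. Every interval $p+[0,\sigma_C]$ stays intact, so the same offsets are feasible as before. For maximum delays, the windows stay intact, and we keep the delays. Disjoint windows remain disjoint.

The new number of a slot is the number of distinct relevant slots before it. We can count these by running through a polynomial list of candidates, and iterated addition and comparison of binary numbers take logarithmic space. For the time bound, we sort and merge the $n$ intervals $p+[0,\sigma_C]$ instead.
\end{proof}

In the rest of this section, we assume that Lemma~\ref{lem:small} has been applied, and that $m,\tau\le n$.

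\subsection{Membership in XNLP}
\begin{lemma}\label{lem:sweep}
Each of the three problems can be solved by a nondeterministic machine in polynomial time. It uses $\tau\lceil2\log_2 n\rceil+O(\log n)$ bits for exact delays, $\tau\lceil\log_2 n\rceil+O(\log n)$ bits for minimum delays, and $O(\tau\log n)$ bits for maximum delays. The polynomial and the hidden constants do not depend on $\tau$. For fixed $\tau$, the problem with minimum delays can be solved deterministically in time $O(n^{\tau+2})$.
\end{lemma}

\begin{proof}
We go through the slots in order. At slot $t$, we keep one record for each chain whose window contains $t$. The records are stored in the input order of the chains, so the owner of a record can be recomputed and need not be stored. In each slot, we check that at most $m$ jobs run.

For exact delays, the record is the offset $x_C<n^2$, which we guess at the release date.

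For minimum delays, the record is a number $o\in[0,\sigma_C]$, initially $0$. If $t-o\notin P_C$, then the chain does nothing in slot $t$. Otherwise, it either runs the job with pattern slot $t-o$, or it waits and increases $o$ by one. Waiting is allowed only if $o<\sigma_C$. This produces exactly the nondecreasing sequences of offsets in $[0,\sigma_C]$. There are at most $n^2$ slots and $n^\tau$ tuples of records, each with at most $2^\tau$ successors. Dynamic programming gives the deterministic bound.

For maximum delays, the record holds the number of jobs done and the slot of the last one. We guess which chains run a job in slot $t$, and check the delays and deadlines.
\end{proof}

\subsection{Exact delays}
A chain has up to $n^2$ offsets, so $\tau$ overlapping chains have up to $n^{2\tau}$ joint positions. We keep tables for only $\tau-1$ chains. We also charge each update to the size of the chains that enter and leave, so that the number of chains does not appear as a further factor.

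\begin{theorem}\label{thm:algo}
For every fixed $\tau\ge2$, \Exact{} with thickness at most $\tau$ can be solved in time $\tO(n^{2\tau-2})$ if $m\ne2$, and in time $\tO(n^{2\tau-1})$ if $m=2$.
\end{theorem}

\begin{proof}
If $m\ge\tau$, then every choice of offsets is feasible, so assume $m<\tau$. Let $s_C=\sigma_C+1$. By Lemma~\ref{lem:small}, we have $\sum_C s_C\le n^2$.

Order the chains $u_1,\dots,u_c$ by release date. We define \emph{bags} $B_1,\dots,B_c$ of $\tau$ chains each. Bag $B_1$ consists of $u_1$ and $\tau-1$ dummy chains without jobs and with slack $0$. For $j<c$, choose $v_j\in B_j$ that is a dummy or has deadline at most $r_{u_{j+1}}$. It exists, as otherwise $\tau+1$ windows would contain slot $r_{u_{j+1}}$. Put $B_{j+1}=(B_j\setminus\{v_j\})\cup\{u_{j+1}\}$. Choose $v_c\in B_c$ arbitrarily. Every chain enters and leaves at most once, so
\begin{equation}\label{eq:sum}
\sum_{j=1}^c(s_{u_j}+s_{v_j})=O(n^2).
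\end{equation}

Let $\mathcal T_j$ be the set of assignments of offsets to $B_j\setminus\{v_j\}$ that extend to a feasible schedule of $u_1,\dots,u_j$. Let $\mathcal T_0$ contain the only assignment to the dummies. We store these sets as Boolean arrays. The instance is feasible if and only if $\mathcal T_c\neq\emptyset$.

Call an assignment to $B_j$ \emph{bad} if some slot holds a job of $u_j$ and jobs of $m$ other chains of $B_j$. Chains that have already left cannot meet $u_j$. Hence an assignment lies in $\mathcal T_j$ if and only if it has an extension to $B_j$ that is not bad and whose restriction to $B_j\setminus\{u_j\}$ lies in $\mathcal T_{j-1}$. We now show how to evaluate this recurrence. Write $u=u_j$ and $v=v_j$.

\medskip
\emph{One machine.} Offsets $x_C$ and $x_{C'}$ \emph{conflict} if $x_C-x_{C'}$ lies in $D(C,C')=P_{C'}-P_C$. We compute and sort all these sets, without duplicates, in time $\tO(n^2)$. A conflict can then be tested by binary search. We use the following subroutine.
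\begin{quote}
$(\ast)$ Given a set $X$ of offsets of $C$, find all offsets $x'$ of $C'$ for which some $x\in X$ does not conflict with $x'$.
\end{quote}
The numbers $|\{x\in X\mid x-x'\notin D(C,C')\}|$, for all $x'$, are obtained from one convolution of two $0/1$ arrays of length $O(s_C+s_{C'})$. So with the fast Fourier transform, $(\ast)$ takes time $\tO(s_C+s_{C'})$.

First suppose that $u\ne v$. Go through the at most $n^{2\tau-4}$ assignments to $B_j\setminus\{u,v\}$. For each, let $X$ be the set of offsets of $v$ that complete it to a member of $\mathcal T_{j-1}$. Apply $(\ast)$ to $v$ and $u$, and discard the offsets of $u$ that conflict with the assignment. The remaining offsets give the members of $\mathcal T_j$. This takes time $\tO((s_u+s_v)n^{2\tau-4})$. By~\eqref{eq:sum}, all these steps together take time $\tO(n^{2\tau-2})$.

Now suppose that $u=v$. We update the array in place, by deleting the entries that conflict with every offset of $u$. In such an entry, the offset of some chain $y\in B_j\setminus\{u\}$ conflicts with $x_u=0$. Call such an offset of $y$ \emph{suspicious}. Each $y$ has at most $n_un$ suspicious offsets, which we can read from $D(u,y)$. It suffices to examine the entries that contain one.
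\begin{itemize}
\item Let $\tau=2$. A suspicious $x_y$ is deleted if and only if $D(u,y)$ contains all of $[-x_y,\sigma_u-x_y]$. Two binary searches decide this. The step takes time $\tO(n_un)$.
\item Let $\tau\ge3$. For each $y$, fix a chain $z\in B_j\setminus\{u,y\}$. Go through all suspicious $x_y$ and all assignments to the $\tau-3$ chains in $B_j\setminus\{u,y,z\}$. For each choice, list the set $X$ of offsets of $u$ that conflict with none of the $\tau-2$ chosen offsets. Apply $(\ast)$ to $u$ and $z$, and delete the entries for those $x_z$ that are not returned. The step takes time $n_un\cdot n^{2\tau-6}\cdot\tO(n^2)$.
\end{itemize}
In both cases, the step takes time $\tO(n_un^{2\tau-3})$. Summing over $u$ gives $\tO(n^{2\tau-2})$.

\medskip
\emph{At least two machines.} We list all bad assignments. Choose $m$ chains of $B_j$ other than $u$, one job from each of them and from $u$, and the offset of $u$. Requiring the chosen jobs to meet determines the offsets of the $m$ chains. The other $\tau-m-1$ offsets are free. So the list has length
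\[
O\bigl(n_u\cdot n^m\cdot n^2\cdot n^{2(\tau-m-1)}\bigr)=O(n_un^{2\tau-m}).
\]
Remove duplicates, keep only the extensions of members of $\mathcal T_{j-1}$, and group these by their restriction to $B_j\setminus\{v\}$.

If $u=v$, delete the entries whose group has size $s_u$. If $u\neq v$, count for each assignment to $B_j\setminus\{u,v\}$ its extensions in $\mathcal T_{j-1}$. An assignment to $B_j\setminus\{v\}$ lies in $\mathcal T_j$ if and only if its group is smaller than the corresponding count. Reading and writing the two arrays takes time $O((s_u+s_v)n^{2\tau-4})$. The total time is therefore $\tO(n^{2\tau-2}+n^{2\tau-m+1})$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Lemmas~\ref{lem:small} and~\ref{lem:sweep} give membership in XNLP, and hence in XP, for both parameters, since $\tau\le c$. Hardness follows from Theorems~\ref{thm:exactlower}, \ref{thm:exactm}, \ref{thm:minlower} and~\ref{thm:maxlower}. For exact delays in unary with parameter $c$, it is shown in~\cite{BW} that the problem is $W[1]$-complete for fixed $m$ and $W[2]$-complete for variable $m$. Lemma~\ref{lem:small} reduces the binary case to the unary case.
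\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:min}]
The explicit bounds are in Theorems~\ref{thm:exactlower} and~\ref{thm:algo} for exact delays, and in Theorem~\ref{thm:minlower} and Lemma~\ref{lem:sweep} for minimum delays.

For the limits, take any $\mu>\lambda$. Apply Lemma~\ref{lem:prog}(c) and~(b) to the machine of Lemma~\ref{lem:sweep} for exact delays. This gives a formula of size $n^{O(1)}$ with a path decomposition of width $\tau\lceil2\log_2 n\rceil+O(\log n)$, where the hidden constants do not depend on $\tau$. Hence $e(\tau)\le2\mu\tau+a_\mu$, where $a_\mu$ depends only on $\mu$. With the lower bound, this gives $e(\tau)/\tau\to2\lambda$. For minimum delays, the width is $\tau\lceil\log_2 n\rceil+O(\log n)$, and the same argument gives the limit $\lambda$ for both parameters.

Finally, if $\lambda=1$, then the two bounds on $e(\tau)$ coincide. If $\lambda<1$, then the limit shows that $e(\tau)<2\tau-2$ for all large $\tau$.
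\end{proof}

\section{Conclusions}\label{sec:concl}
Every variant of chain scheduling raised in~\cite{BW} is complete for $W[1]$, $W[2]$ or XNLP, whichever way the delays are encoded. Bodlaender and van der Wegen expected that the variants parameterized by thickness, and those with minimum delays, are not in $W[P]$. We do not prove this, but by Theorem~\ref{thm:classes} each of these statements is equivalent to $\mathrm{XNLP}\not\subseteq W[P]$.

Under the pw-SETH, the exponent for exact delays on one machine is exactly $2\tau-2$. Some other exponents remain open. For exact delays on $m\ge2$ machines, our bounds differ by $O(m)$ when $\lambda=1$. For minimum delays, they differ by an additive constant. For maximum delays, we do not know the coefficient of $\tau$ or $c$ in the exponent.

\begin{thebibliography}{99}
\bibitem{BGNS} H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~M.~F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. FOCS 2021. arXiv:2105.14882.

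\bibitem{BM} H.~L. Bodlaender and M.~Mallem. The parameterized complexity of scheduling with precedence delays: Shuffle product and directed bandwidth. IWOCA 2026. arXiv:2605.03727.

\bibitem{BW} H.~L. Bodlaender and M.~van der Wegen. Parameterized complexity of scheduling chains of jobs with delays. IPEC 2020, LIPIcs 180, 4:1--4:15. arXiv:2007.09023.

\bibitem{BKN} K.~Bringmann, M.~K\"unnemann, and A.~Nusser. Fr\'echet distance under translation: Conditional hardness and an algorithm via offline dynamic grid reachability. arXiv:1810.10982, 2018.

\bibitem{BN} K.~Bringmann and A.~Nusser. Translating Hausdorff is hard: Fine-grained lower bounds for Hausdorff distance under translation. arXiv:2101.07696, 2021.

\bibitem{DNSKH} M.~Dvo\v{r}\'ak, A.~Nov\'ak, P.~\v{S}\r{u}cha, D.~Knop, and C.~Hanen. Parameterized complexity of scheduling problems in robotic process automation. arXiv:2601.11984, 2026.

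\bibitem{EST} M.~Elberfeld, C.~Stockhusen, and T.~Tantau. On the space and circuit complexity of parameterized problems: Classes and completeness. \emph{Algorithmica}, 71(3):661--701, 2015.

\bibitem{IY} Y.~Iwata and Y.~Yoshida. On the equivalence among problems of bounded width. ESA 2015. arXiv:1509.01014.

\bibitem{Lampis} M.~Lampis. The primal pathwidth SETH. arXiv:2403.07239, 2024.

\bibitem{LV} M.~Lampis and M.~Vasilakis. The primal pathwidth ETH. arXiv:2612.30809, 2026.

\bibitem{MHM} M.~Mallem, C.~Hanen, and A.~Munier-Kordon. Parameterized complexity of a parallel machine scheduling problem. IPEC 2022, LIPIcs 249, 21:1--21:21.

\bibitem{PW} M.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. arXiv:1509.05896, 2015.

\bibitem{WLN} E.~D. Wikum, D.~C. Llewellyn, and G.~L. Nemhauser. One-machine generalized precedence constrained scheduling problems. \emph{Operations Research Letters}, 16(2):87--99, 1994.
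\end{thebibliography}
\end{document}
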